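\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\tS}{\tau_{\mathcal S}}
\newcommand{\tP}{\tau_{\mathcal P}}
\newcommand{\smin}{\sigma^2_{\min}}
\newcommand{\smax}{\sigma^2_{\max}}

\title{The Exact Range of the Bias in Generalizing Experimental Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an experiment is re-weighted to a target population, the bias from an omitted confounder is determined by three sensitivity parameters: the imbalance in the confounder, its correlation with the individual-level treatment effect, and the variance of that effect (Huang, 2022). The known ranges for these parameters contain combinations that no confounder can produce. We determine exactly which combinations are possible, for arbitrary covariates and arbitrary outcome distributions with finite variance. This gives the sharp bounds on the population average treatment effect at every level of imbalance and heterogeneity. The worst-case joint distribution of the potential outcomes is in general neither Fr\'echet--Hoeffding extreme. It solves a transport problem with a concave--convex reward, which we reduce, for all marginal distributions, to choosing intervals on the real line. We use the solution to (1) describe the least favorable confounder; (2) characterize when the Cauchy--Schwarz bound is attained; and (3) obtain an exact robustness value. The results extend to augmented weighted estimators.
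\end{abstract}

\section{Introduction}

A randomized experiment identifies the average treatment effect among its participants. To carry that effect to a target population, researchers re-weight the participants so that their covariates resemble those of the target \citep{cole2010,stuart2011}. The estimate is biased if the weights leave out a variable that drives both participation and the response to treatment. \citet[Theorem 3.1]{huang2022} showed that this bias is determined by three parameters: the share $R^2_\varepsilon$ of the variation in the ideal weights that is missed, the correlation $\rho_{\varepsilon,\tau}$ between the error in the weights and the individual-level treatment effect, and the variance $\sigma^2_\tau$ of that effect. The parameters are then varied over ranges derived from the Cauchy--Schwarz and Fr\'echet--Hoeffding inequalities.

These ranges do not say which parameter values can occur together, and two facts tie the parameters to one another. First, weights cannot be negative. Second, an experiment reveals the whole distribution of each potential outcome, so large individual-level effects can arise only from pairing the observed outcomes in a particular way, and such a pairing uses up part of $\sigma^2_\tau$. A sensitivity analysis that ignores these facts may attribute a reversal of the study's conclusion to a confounder that cannot exist.

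We make three contributions. First, we give a necessary and sufficient condition for a triple $(R^2_\varepsilon,\rho_{\varepsilon,\tau},\sigma^2_\tau)$ to be compatible with the data (Theorem \ref{thm:main}). It covers the whole range of the parameters and needs no condition on the outcomes beyond finite variance. The resulting bound on the bias can be smaller, by an arbitrarily large factor, than both the Cauchy--Schwarz bound and the sharp bound that leaves $\sigma^2_\tau$ unrestricted.

Second, we solve the coupling problem behind this result. An analyst who restricts both imbalance and heterogeneity faces an optimal transport problem whose reward is concave for small treatment effects and convex for large ones. Monotone rearrangement does not solve such a problem. We give a formula for its value that holds for all marginal distributions (Lemma \ref{lem:level}), and we read off the least favorable confounder from it (Theorem \ref{thm:worst}).

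Third, we derive the consequences for the usual sensitivity tools: exactly when the largest correlation allowed by Cauchy--Schwarz can occur, what happens as $R^2_\varepsilon\to1$, and how much imbalance is needed to overturn a result.

Section \ref{sec:background} gives the notation, related work, and a running example. Section \ref{sec:main} states the main results, Section \ref{sec:tools} turns them into sensitivity tools, Section \ref{sec:aug} treats augmented estimators, and Section \ref{sec:conclusion} concludes. The proofs are in the Appendix.

\section{Background}\label{sec:background}

\subsection{Notation and Set-Up}

Let $S=1$ denote the population from which the experimental sample is drawn and $S=0$ the target population. Expectations, variances and correlations refer to $S=1$ unless stated otherwise. Each unit has observed covariates $\bX$, with values in a Polish space, and potential outcomes $Y(0)$ and $Y(1)$. Write $\tau=Y(1)-Y(0)$, $\tau(\bX)=\E(\tau\mid\bX)$ and $\tS=\E\tau$. The estimand is the population average treatment effect (PATE), $\tP=\E(\tau\mid S=0)$.

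Treatment is randomized in the experiment. The data therefore identify the distribution of $\bX$ in both populations and the distribution functions
\[
F_x(y)=P\{Y(1)\le y\mid \bX=x\},\qquad G_x(y)=P\{Y(0)\le y\mid \bX=x\},
\]
but nothing more about the joint distribution of the potential outcomes. Let $\bU$ be an omitted confounder.

\begin{assumption}[Conditional Ignorability of Sampling]\label{as:ign}
$\tau$ is independent of $S$ given $(\bX,\bU)$.
\end{assumption}

\begin{assumption}[Overlap and Second Moments]\label{as:mom}
The target distribution of $(\bX,\bU)$ has a density $w^*$ with respect to its experimental distribution, and $w=w(\bX):=\E(w^*\mid\bX)>0$. The variables $w^*$, $Y(0)$ and $Y(1)$ have finite second moments.
\end{assumption}

Here $w^*$ is the ideal weight, and $w$ is the weight based on $\bX$ alone, which is identified. We allow $w^*$ to vanish so that our bounds are attained. Requiring $w^*>0$, as \citet{huang2022} does, can remove only their endpoints. A \emph{model} is any joint distribution of all these variables that satisfies the two assumptions and reproduces the identified distributions.

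In any model $\tP=\E(w^*\tau)$, whereas the weighted estimator has expectation $\tau_W=\E(w\tau)$. Put $\varepsilon=w-w^*$, $R^2_\varepsilon=\var(\varepsilon)/\var(w^*)$, $\rho_{\varepsilon,\tau}=\cor(\varepsilon,\tau)$ and $\sigma^2_\tau=\var(\tau)$. It is convenient to measure imbalance by $M=\E(w^{*2})$. With $M_0=\E(w^2)$,
\[
\var(\varepsilon)=M-M_0,\qquad\text{and}\qquad M=1+\frac{\var(w)}{1-R^2_\varepsilon}\quad\text{if }\var(w)>0 .
\]
The decomposition of \citet[Theorem 3.1]{huang2022} then reads
\begin{equation}\label{eq:huang}
\text{Bias}=\tau_W-\tP=\rho_{\varepsilon,\tau}\sqrt{(M-M_0)\,\sigma^2_\tau},
\end{equation}
and Lemma 3.3 of that paper gives $\rho^2_{\varepsilon,\tau}\le1-\cor^2(w,\tau)$.

For a distribution function $G$, let $G^{-1}(u)=\inf\{y:G(y)\ge u\}$ for $0<u<1$, and set $G^{-1}(u)=+\infty$ for $u\ge1$. The Fr\'echet--Hoeffding inequalities, applied given $\bX$, place $\sigma^2_\tau$ between
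\[
\smin=\E\int_0^1\{F_\bX^{-1}(u)-G_\bX^{-1}(u)\}^2du-\tS^2
\quad\text{and}\quad
\smax=\E\int_0^1\{F_\bX^{-1}(u)-G_\bX^{-1}(1-u)\}^2du-\tS^2 .
\]
These correspond to comonotone (rank-preserving) and countermonotone potential outcomes; see \citet{ding2019}.

\subsection{Related Literature}

\noindent\textit{Variance-Based Bounds.} \citet{huangpimentel2022} develop a one-parameter version of \eqref{eq:huang} for observational studies. \citet{chernozhukov2022} bound omitted variable bias by Cauchy--Schwarz after removing everything that $\bX$ explains. If no limit is placed on the share of the remaining heterogeneity that $\bU$ explains, their argument gives here
\begin{equation}\label{eq:cs}
\rho^2_{\varepsilon,\tau}\le 1-\var\{\tau(\bX)\}/\sigma^2_\tau ,
\end{equation}
which is at least as tight as Huang's range. \citet{asiaee2026a} give a bound of this kind for generalization under a linear model. These bounds use only second moments.

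\medskip
\noindent\textit{Sharp Bounds.} \citet{dorn2021} obtain sharp bounds when the error in the weights is bounded pointwise, and \citet{asiaee2026b} do so for generalization. \citet{jin2022} restrict an $f$-divergence instead. Closest to us, \citet{zhang2022} bound each mean potential outcome sharply under a second-moment restriction. Their worst-case weights are truncated linear functions, as ours will be. None of these models restricts $\sigma^2_\tau$, so none needs to trade the imbalance against the joint distribution of the potential outcomes.

\medskip
\noindent\textit{Couplings on the Line.} For a convex or concave function of $\tau$, the extreme couplings are the monotone ones \citep{cambanis1976}. \citet{nutz2022} maximize $\var(\tau)$ subject to $\tau\ge0$, and we use their bound on the joint distribution function. Rewards with changing convexity were treated for uniform marginals by \citet{uckelmann1997}; the coupling in our running example is of that type. Splitting a convex problem into one set problem per level is an idea from submodular optimization \citep{fujishige1980,hochbaum2001}. To our knowledge, the formula for arbitrary marginals in Lemma \ref{lem:level} is new.

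\subsection{Running Example: Uniform Outcomes}

Suppose that there are no covariates, so that $w=1$ and the estimator is the difference in means. Let $Y(0)$ be uniform on $[0,1]$ and $Y(1)$ uniform on $[\tS,1+\tS]$. Then $\smin=0$ and $\smax=1/3$. The existing analysis allows any correlation in $[-1,1]$, and so any bias up to $\sigma_\tau\sqrt{M-1}$. We will compute the exact range in Section \ref{subsec:example}.

\section{Sharp Sensitivity Analysis for Weighted Estimators}\label{sec:main}

\subsection{The Exact Range of the Bias}

We seek the largest and smallest values of $\E(w^*\tau)$ when $M$ and $\sigma^2_\tau$ are given. Attaching multipliers to the restrictions and optimizing over $w^*$ leaves, at each covariate value, a reward proportional to $(\tau-\eta)_+^2/(1-\theta)-\tau^2$, where $v_+=\max(v,0)$. For $0<\theta<1$ this is concave below $\eta$ and convex above it. We first maximize its expectation over couplings.

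Let $F$ and $G$ be distribution functions with finite second moments, and let $0\le\theta<1$ and $\eta\in\R$. For a bounded open set $O\subset\R$, let $Q(O)$ be the sum of the squared lengths of its component intervals. For each level $0<\ell<1$, define
\begin{equation}\label{eq:level}
p_\ell(y)=G^{-1}\{F(y)+\ell\}-y+\eta,\qquad
\Lambda(\ell)=\sup_{O}\Big\{\theta\,Q(O)-2\int_Op_\ell(y)\,dy\Big\}.
\end{equation}
The supremum is over bounded open sets, including the empty set. In words, we choose disjoint intervals, each of which earns $\theta$ times its squared length and pays $2p_\ell$ per unit of length. Finally, put
\[
V(\theta,\eta)=\int_0^1\Lambda(\ell)\,d\ell .
\]

\begin{lemma}[Level Decomposition]\label{lem:level}
The maximum over all joint distributions with $A\sim F$ and $B\sim G$ satisfies
\[
\max\ \E\Big\{\frac{(A-B-\eta)_+^2}{1-\theta}-(A-B)^2\Big\}
=V(\theta,\eta)-\int_0^1\{F^{-1}(u)-G^{-1}(u)\}^2du .
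\]
\end{lemma}

The lemma says that the levels can be optimized separately, although nothing in \eqref{eq:level} requires the chosen intervals to fit together into a joint distribution. Write $\Lambda_x$ and $V_x$ for these quantities when $(F,G)=(F_x,G_x)$.

\begin{theorem}[Exact Range of the Bias]\label{thm:main}
For $t>0$ and $0\le\theta<1$, let
\[
\Psi(t,\theta)=\E\Big[\min_{\eta\in\R}\Big\{\eta\,w(\bX)+\frac{V_\bX(\theta,\eta)}{2t}\Big\}\Big].
\]
For $M\ge M_0$ and $\sigma^2\ge\smin$, define
\begin{equation}\label{eq:main}
\tau^+(M,\sigma^2)=\inf_{t>0,\ 0\le\theta<1}\Big\{\frac{(1-\theta)\,t\,M}{2}+\frac{\sigma^2-\smin}{2t}+\Psi(t,\theta)\Big\},
\end{equation}
and let $-\tau^-(M,\sigma^2)$ be the same expression with $F_x$ and $G_x$ exchanged.
\begin{enumerate}[label=(\alph*)]
\item Every model with $\E(w^{*2})\le M$ and $\sigma^2_\tau\le\sigma^2$ satisfies $\tau^-\le\tP\le\tau^+$. The functions $\tau^+$ and $-\tau^-$ are concave and nondecreasing in $(M,\sigma^2)$.
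\item If $\sigma^2\le\smax$, every value in $[\tau^-,\tau^+]$ is the PATE of a model with $\E(w^{*2})=M$ and $\sigma^2_\tau=\sigma^2$. For values in $(\tau^-,\tau^+)$, the model can be chosen with $w^*>0$.
\end{enumerate}
Consequently, a triple $(M,\rho_{\varepsilon,\tau},\sigma^2_\tau)$ with $M>M_0$ and $\sigma^2_\tau>0$ arises from some model if and only if $\smin\le\sigma^2_\tau\le\smax$ and
\begin{equation}\label{eq:rho}
\frac{\tau_W-\tau^+(M,\sigma^2_\tau)}{\sqrt{(M-M_0)\sigma^2_\tau}}\ \le\ \rho_{\varepsilon,\tau}\ \le\ \frac{\tau_W-\tau^-(M,\sigma^2_\tau)}{\sqrt{(M-M_0)\sigma^2_\tau}} .
\end{equation}
\end{theorem}

We note two features of the theorem. First, the data enter \eqref{eq:main} only through $\smin$ and the function $\Psi$ of two scalars, and neither depends on the sensitivity parameters. Any choice of $(t,\theta)$ gives a valid bound. Second, the range \eqref{eq:rho} depends on the imbalance and need not be symmetric about zero.

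\subsection{Interpreting the Parameters}

\subsubsection{Correlation between $\varepsilon$ and $\tau$}

The next result determines when \eqref{eq:rho} reaches the Cauchy--Schwarz limit \eqref{eq:cs}.

\begin{corollary}[Attainment of the Correlation Bound]\label{cor:cs}
Fix $M>M_0$ and $\sigma^2_\tau\in[\smin,\smax]$, and suppose $s:=\sigma^2_\tau-\var\{\tau(\bX)\}>0$. Put
\[
k=\sqrt{s/(M-M_0)},\qquad N_x(y)=G_x\{y-\tau(x)+k\,w(x)\}-F_x(y).
\]
A model with these parameters and $\rho_{\varepsilon,\tau}=-\sqrt{s/\sigma^2_\tau}$ exists if and only if $N_x\ge0$ for almost every $x$ and
\[
s+k^2M_0\le 2\,\E\iint_{y<z}\ \inf_{v\in[y,z]}N_\bX(v)\,dy\,dz .
\]
The criterion for $\rho_{\varepsilon,\tau}=+\sqrt{s/\sigma^2_\tau}$ follows by exchanging the two arms.
\end{corollary}

The condition $N_x\ge0$ is a stochastic ordering, and it can fail at every level of imbalance. For instance, it fails whenever the outcomes given $\bX$ are normal with different variances in the two arms.

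\subsubsection{Treatment Effect Heterogeneity}

In \eqref{eq:huang}, $\sigma^2_\tau$ appears only as a scale factor. In the sharp bound it also limits how the potential outcomes can be paired. As a result, the two restrictions together can be far stronger than the better of the Cauchy--Schwarz bound and the sharp bound based on imbalance alone.

\begin{example}[Unbounded Improvement]\label{ex:gain}
Let $K\ge3$. Independently of $\bX$, let $Y(0)$ be uniform on $\{0,K\}$ and $Y(1)$ uniform on $\{-1,1,K-1,K+1\}$. Take $M\ge4M_0+K^2$ and $\sigma^2_\tau=1+3/(4M)$. The ranges of \citet{huang2022} and \eqref{eq:cs} both allow a bias larger than $K$. With $\sigma^2_\tau$ unrestricted, a bias of size $K+1$ is attained. Under both restrictions, $|\text{Bias}|\le2$. See Appendix \ref{app:deriv}.
\end{example}

We say that \emph{both restrictions bind} at $(M,\sigma^2)$ if $\tau^+$ can be raised by increasing $M$ alone, and also by increasing $\sigma^2$ alone. In that case the intervals in \eqref{eq:level} describe the confounder.

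\begin{theorem}[Least Favorable Confounder]\label{thm:worst}
Let $M>M_0$ and $\sigma^2>\smin$, and suppose that both restrictions bind. Then the infimum in \eqref{eq:main} is attained at some $(t,\theta)$. Let $\eta_x$ attain the minimum in $\Psi(t,\theta)$ at $\bX=x$. In any model with $\E(w^{*2})\le M$, $\sigma^2_\tau\le\sigma^2$ and $\tP=\tau^+$, the following hold given $\bX=x$, for almost every $x$.
\begin{enumerate}[label=(\alph*)]
\item $w^*=(\tau-\eta_x)_+/\{(1-\theta)t\}$.
\item $Y(1)-tw^*$ and $Y(0)$ are comonotone.
\item If $\theta>0$, there are open sets $O_\ell$, decreasing in $\ell$ and attaining $\Lambda_x(\ell)$ for almost every $\ell$, such that the distribution of $(Y(1)-tw^*,\,Y(1))$, restricted to the event $w^*>0$, is
\[
\nu=\int_0^1\sum_{(y,z)\text{ a component of }O_\ell}\delta_{(y,z)}\ d\ell ,
\]
where $\delta_{(y,z)}$ is a unit mass at the pair of endpoints.
\item If $\theta>0$ and $G_x$ is continuous, then for almost every $\ell$ the maximizer in \eqref{eq:level} is unique up to a null set, and all such models give the same distribution to $(Y(0),Y(1),w^*)$.
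\end{enumerate}
\end{theorem}

Thus each chosen interval $(y,z)$ stands for units with $Y(1)=z$, $w^*=(z-y)/t$ and $Y(0)=z-\eta_x-(1-\theta)(z-y)$. All other units are absent from the target population, and treatment preserves their ranks among themselves.

\subsection{Summary of the Sensitivity Framework}

The problem \eqref{eq:level} is easy to compute. For endpoints on a grid $y_0<y_1<\cdots$, the best value $\Lambda_j$ using only points up to $y_j$ satisfies $\Lambda_0=0$ and
\[
\Lambda_j=\max\Big[\Lambda_{j-1},\ \max_{i<j}\Big\{\Lambda_i+\theta(y_j-y_i)^2-2\int_{y_i}^{y_j}p_\ell\Big\}\Big].
\]
If the sublevel sets of $p_\ell$ are intervals, a single interval suffices. This is the case for normal outcomes with any means and variances (Appendix \ref{app:deriv}).

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Summary of the Sharp Sensitivity Analysis}
\begin{enumerate}[label=Step \arabic*.,leftmargin=*,itemsep=0pt]
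\item Obtain $w$, $F_x$, $G_x$, and the range $[\smin,\smax]$.
\item Tabulate $\Psi(t,\theta)$, and do the same with the arms exchanged.
\item Choose $R^2_\varepsilon$ (equivalently, $M$) and a value or upper limit for $\sigma^2_\tau$.
\item Evaluate \eqref{eq:main}, and report $[\tau^-,\tau^+]$ and the correlation range \eqref{eq:rho}.
\end{enumerate}}}

\section{Tools for Sensitivity Analysis}\label{sec:tools}

\subsection{Summary Measures of Sensitivity}

\paragraph{Contour Plots.} The bias contour plot of \citet{huang2022} shows the plane of $(R^2_\varepsilon,\rho_{\varepsilon,\tau})$ at a fixed $\sigma^2_\tau$. We suggest drawing the two curves in \eqref{eq:rho} on it. Every point between them is produced by a confounder, and no point outside them is.

\paragraph{Robustness Value.} In the spirit of \citet{cinelli2020}, one can ask for the least imbalance that moves the PATE to a value $\tau_0>\tau_W$. Since the expression in \eqref{eq:main} is linear in $M$, we have $\tau^+(M,\sigma^2)\ge\tau_0$ if and only if $M\ge M^*$, where
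\[
M^*=\sup_{t>0,\ 0\le\theta<1}\frac{2t\{\tau_0-\Psi(t,\theta)\}-(\sigma^2-\smin)}{(1-\theta)t^2}.
\]
When $\var(w)>0$, the corresponding value of $R^2_\varepsilon$ is $1-\var(w)/(M^*-1)$. If $M^*=\infty$, no confounder reaches $\tau_0$. For $\tau_0<\tau_W$, exchange the arms and replace $\tau_0$ by $-\tau_0$.

\subsection{Extreme Scenario Analysis}

The extreme scenario of \citet{huang2022} sets $\rho^2_{\varepsilon,\tau}=R^2_\varepsilon=1-\cor^2(w,\tau)$, which puts both parameters near one when the weights are weakly related to $\tau$. Theorem \ref{thm:main}(b) shows that the data place no upper limit on $M$. They do, however, prevent very large imbalance from occurring together with a large correlation.

\begin{corollary}[Large Imbalance Forces Small Correlation]\label{cor:extreme}
In every model with $M>M_0$ and $\sigma^2_\tau>0$, and for every $K>0$,
\[
|\rho_{\varepsilon,\tau}|\le\frac1{\sigma_\tau}\Big[\frac{4K}{\sqrt{M-M_0}}+\sum_{j=0}^1\big\{\E(|Y(j)|-K)_+^2\big\}^{1/2}\Big].
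\]
Hence, at any fixed $\sigma^2_\tau$, the range \eqref{eq:rho} shrinks to $\{0\}$ as $M\to\infty$.
\end{corollary}

The earlier ranges for $\rho_{\varepsilon,\tau}$ do not change with $M$, so almost all of each is infeasible as $R^2_\varepsilon\to1$. The exact extreme scenario at imbalance $M$ is given by $\tau^\pm(M,\smax)$.

\subsection{Example: Uniform Outcomes}\label{subsec:example}

In the running example, write $\sigma^2_\tau=\{1-(1-\alpha)^3\}/3$ with $0<\alpha\le1$. The exact range of the bias is symmetric about zero, and
\begin{equation}\label{eq:unif}
\max|\text{Bias}|=
\begin{cases}
\sigma_\tau\sqrt{M-1}, & 1\le M\le 1/\alpha+\alpha/3,\\[2pt]
1-\alpha+\sqrt{(M-1/\alpha)\,\alpha^3/3}, & 1/\alpha+\alpha/3\le M\le 4/(3\alpha),\\[2pt]
1-8/(9M), & M\ge4/(3\alpha).
\end{cases}
\end{equation}
Cauchy--Schwarz is exact in the first regime, and the restriction on heterogeneity is slack in the third. In the second, neither simplification applies. In all three, the bound $\tau^+$ is attained by pairing the lowest fraction $\alpha$ of the control outcomes with the highest treated outcomes in reverse order, and preserving ranks among the rest. For example, at $\sigma^2_\tau=1/6$ and $M=20$, the largest bias is $0.96$ rather than $1.78$, and the largest correlation is $0.54$ rather than $1$.

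\section{Extension for Augmented Weighted Estimators}\label{sec:aug}

Let $\hat\tau(\bX)$ be a fixed, square-integrable model for the treatment effect, and let $\xi=\tau-\hat\tau(\bX)$. The augmented weighted estimator has expectation $\E(w\xi)+\E\{\hat\tau(\bX)\mid S=0\}$. \citet[Theorem 5.1]{huang2022} writes its bias as $\rho_{\varepsilon,\xi}\sqrt{(M-M_0)\sigma^2_\xi}$, where $\rho_{\varepsilon,\xi}=\cor(\varepsilon,\xi)$ and $\sigma^2_\xi=\var(\xi)$.

\begin{corollary}[Exact Range for Augmented Estimators]\label{cor:aug}
Let $M>M_0$ and $\sigma^2_\xi>0$, and put $\sigma^2=\sigma^2_\xi+\var\{\tau(\bX)\}-\var\{\tau(\bX)-\hat\tau(\bX)\}$. The triple $(M,\rho_{\varepsilon,\xi},\sigma^2_\xi)$ arises from some model if and only if $\smin\le\sigma^2\le\smax$ and
\[
\tau_W-\tau^+(M,\sigma^2)\le\rho_{\varepsilon,\xi}\sqrt{(M-M_0)\sigma^2_\xi}\le\tau_W-\tau^-(M,\sigma^2).
\]
\end{corollary}

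Thus, when $w$ is correct for the observed covariates, augmentation leaves the exact range of the bias unchanged.

\section{Conclusion}\label{sec:conclusion}

We have determined the exact set of values that the three sensitivity parameters of \citet{huang2022} can take, and with it the sharp bounds on the PATE under restrictions on imbalance and heterogeneity. The bounds cannot be tightened without further assumptions.

The results have limits. They concern population distributions, and we have not constructed confidence intervals. Unlike the Cauchy--Schwarz bound, \eqref{eq:main} requires the conditional outcome distributions and, in general, numerical evaluation. We also have not added a fourth parameter for the share of heterogeneity explained by $\bU$, as \citet{chernozhukov2022} do. Our bounds remain valid under such a restriction but may no longer be sharp. Finally, the theorem says which confounders are possible, and judging which are plausible still takes knowledge of the application.

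\appendix

\section{Proofs for Theorems and Lemmas}

We write $|\cdot|$ for Lebesgue measure. We use the rearrangement inequality \citep{cambanis1976}: among couplings of square-integrable $A$ and $B$, the comonotone one maximizes $\E f(A-B)$ for every concave $f$ of at most quadratic growth. It is the only maximizer of $\E(AB)$, and the countermonotone coupling minimizes $\E(AB)$. We also use the identity
\begin{equation}\label{eq:Q}
Q(O)=2\,\big|\{(y,z):y<z,\ [y,z]\subset O\}\big| .
\end{equation}
Since $p_\ell$ is bounded below on bounded sets, approximation from inside shows that the supremum in \eqref{eq:level} may be restricted to finite unions of intervals with rational endpoints. Hence $\Lambda_x(\ell)$ is jointly measurable.

\subsection{Proof of Lemma \ref{lem:level} (Level Decomposition)}\label{app:level}

We have $v^2=(v-\eta)^2+2\eta v-\eta^2$, and $\E(A-B)$ is the same for all couplings. Replacing $B$ by $B+\eta$ therefore reduces the claim to $\eta=0$. Put
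\begin{equation}\label{eq:c}
c(v)=\frac{v_+^2}{1-\theta}-v^2=\max_{d\ge0}\{\theta d^2-(v-d)^2\},
\end{equation}
where the maximum is attained at $d=v_+/(1-\theta)$. Let $J=\sup\E c(A-B)$ and $\Delta=\int_0^1(F^{-1}-G^{-1})^2du$. We show that $V=J+\Delta$.

\paragraph{Step 1: $J+\Delta\le V$.} Fix a coupling. Put $D=(A-B)_+/(1-\theta)$ and $C=A-D$, so that
\[
\E c(A-B)=\theta\,\E D^2-\E(C-B)^2 .
\]
Let $H$ be the distribution function of $C$, and let $N(y)=H(y)-F(y)=P(C\le y<A)$. Let $O_\ell$ be the interior of $\{N>\ell\}$. It is bounded, because $N$ vanishes at $\pm\infty$. It differs from $\{N>\ell\}$ only at discontinuities of $N$, which are countable.

Let $y<z$. If $\ell<P(C<y,\,A>z)$, then $N>\ell$ on a neighborhood of $[y,z]$. Hence
\begin{equation}\label{eq:quad}
P(C<y,\,A>z)\le\big|\{\ell:[y,z]\subset O_\ell\}\big| .
\end{equation}
Integrating over $y<z$ and using \eqref{eq:Q} gives $\E D^2\le\int_0^1Q(O_\ell)\,d\ell$.

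Next, $H^{-1}\le F^{-1}$, and the rearrangement inequality gives
\begin{align}
\E(C-B)^2&\ge\int_0^1(H^{-1}-G^{-1})^2du\label{eq:rearr}\\
&=\Delta+2\int_0^1\int_{H^{-1}(u)}^{F^{-1}(u)}\{G^{-1}(u)-y\}\,dy\,du
=\Delta+2\int_0^1\int_{O_\ell}p_\ell(y)\,dy\,d\ell .\nonumber
\end{align}
The double integral converges absolutely, because the three quantile functions are square-integrable. Its domain is $\{F(y)<u\le H(y)\}$, and the last equality is the substitution $u=F(y)+\ell$. Combining the two estimates,
\begin{equation}\label{eq:chain}
\E c(A-B)+\Delta\le\int_0^1\Big\{\theta Q(O_\ell)-2\int_{O_\ell}p_\ell\Big\}d\ell\le V .
\end{equation}

\paragraph{Step 2: $V\le J+\Delta$.} The reward $c(a-b)$ is continuous and bounded in absolute value by a multiple of $a^2+b^2$. By Kantorovich duality \citep[Theorem 5.10(iii)]{villani2009}, $J$ is attained, and there are $\varphi\in L^1(F)$ and $\psi\in L^1(G)$, with values in $(-\infty,\infty]$, such that
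\[
\varphi(y)=\sup_{b}\{c(y-b)-\psi(b)\},\qquad\int\varphi\,dF+\int\psi\,dG=J .
\]
We need three properties of $\varphi$.
\begin{enumerate}[label=(\roman*)]
\item $\varphi(z)\ge\varphi(y)+\theta(z-y)^2$ for $y<z$. Indeed, replacing $d$ by $d+e$ in \eqref{eq:c} shows that $c(v+e)\ge c(v)+\theta e^2$ for $e\ge0$.
\item $\varphi(y)+y^2$ is convex, because $c(y-b)+y^2$ is convex in $y$ for each $b$.
\item $-\varphi(y)-(y-b)^2\le\psi(b)$ for all $y$ and $b$, because $c(v)\ge-v^2$.
\end{enumerate}
By (i), $\varphi$ is nondecreasing. As it is finite $F$-almost everywhere, it is finite on the open half-line $L=\{y:F(y)<1\}$. By (ii), it is locally Lipschitz on $L$, and $\gamma(y)=y+\varphi'(y)/2$ is nondecreasing there, where $\varphi'$ is the right derivative.

Fix $\ell$ and a bounded open set $O$ with $\int_Op_\ell<\infty$. Then $O\subset L$. Applying (i) to compact subintervals that exhaust each component of $O$ gives $\theta Q(O)\le\int_O\varphi'$. Therefore
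\[
\theta Q(O)-2\int_Op_\ell\le2\int_O\big[\gamma(y)-G^{-1}\{F(y)+\ell\}\big]dy\le2\int_L\big[\gamma(y)-G^{-1}\{F(y)+\ell\}\big]_+dy .
\]
Take the supremum over $O$, integrate over $\ell$, and substitute $u=F(y)+\ell$. This yields
\begin{equation}\label{eq:Vup}
V\le\int_0^12\int_{-\infty}^{F^{-1}(u)}\{\gamma(y)-G^{-1}(u)\}_+\,dy\,du .
\end{equation}
Write $a=F^{-1}(u)$ and $b=G^{-1}(u)$. Since $\gamma$ and $\varphi$ are nondecreasing,
\begin{align*}
2\int_{-\infty}^a\{\gamma(y)-b\}_+dy&=\sup_{v<a}\ 2\int_v^a\{\gamma(y)-b\}\,dy\\
&\le\sup_{v<a}\{\varphi(a)-\varphi(v)+(a-b)^2-(v-b)^2\}\le\varphi(a)+\psi(b)+(a-b)^2,
\end{align*}
where the last step is (iii). Inserting this in \eqref{eq:Vup} gives $V\le J+\Delta$. \qed

\subsection{Proof of Theorem \ref{thm:main} (Exact Range of the Bias)}\label{app:main}

Statements about $\tau^-$ follow from those about $\tau^+$ by exchanging the arms, which changes the sign of $\tau$.

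\paragraph{Step 1: Reduction to distributions.} Call a distribution of $(\bX,Y(0),Y(1),w^*)$ a \emph{configuration} if $(\bX,Y(0))$ and $(\bX,Y(1))$ have their identified distributions, $w^*\ge0$, $\E(w^*\mid\bX)=w$ and $\E(w^{*2})<\infty$. Every model induces a configuration, with $\tP=\E(w^*\tau)$.

Conversely, given a configuration, let $\bU=(Y(0),Y(1),w^*)$, randomize treatment as in the experiment, and give the target population density $w^*$. Assumption \ref{as:ign} holds because $\tau$ is a function of $\bU$. The target distribution of $\bX$ is correct because $\E(w^*\mid\bX)=w$. So every configuration comes from a model.

Configurations form a convex set. The quantities $\E(w^*\tau)$, $\E(w^{*2})$ and $\var(\tau)=\E\tau^2-\tS^2$ are affine under mixing. Let $\Theta(M,\sigma^2)$ be the supremum of $\E(w^*\tau)$ over configurations with $\E(w^{*2})\le M$ and $\var(\tau)\le\sigma^2$. It is finite, concave and nondecreasing on $[M_0,\infty)\times[\smin,\infty)$, and equals $-\infty$ elsewhere. Part (a) will follow once we show $\Theta=\tau^+$.

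\paragraph{Step 2: Compactness.} A sequence of configurations with bounded $\E(w^{*2})$ is tight. Along it, $w^*$ is uniformly integrable. So is $\tau^2\le2Y(0)^2+2Y(1)^2$, since the marginals are fixed, and hence so is $w^*\tau$, by Cauchy--Schwarz. Along a weakly convergent subsequence, therefore, $\E\tau^2$, $\E(w^*\tau)$ and $\E\{w^*g(\bX)\}$ pass to the limit for all bounded continuous $g$, and $\E(w^{*2})$ is lower semicontinuous. The limit is thus a configuration. It follows that $\Theta$ is attained and upper semicontinuous.

A proper, upper semicontinuous concave function is the infimum of its affine majorants. The slopes of these majorants are nonnegative here, because $\Theta$ is nondecreasing. Hence
\begin{equation}\label{eq:dual}
\Theta(M,\sigma^2)=\inf_{\lambda,\mu\ge0}\big\{\lambda M+\mu(\sigma^2+\tS^2)+\mathcal L(\lambda,\mu)\big\},\qquad
\mathcal L(\lambda,\mu)=\sup\E(w^*\tau-\lambda w^{*2}-\mu\tau^2),
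\end{equation}
where the supremum is over all configurations. Since $\mathcal L$ is nonincreasing, the infimum may be restricted to $\lambda,\mu>0$.

\paragraph{Step 3: Separating the covariate values.} Fix $\lambda,\mu>0$. For $m\ge0$, let $h_x(m)$ be the supremum of $\E(W\tau-\lambda W^2-\mu\tau^2)$ over distributions of $(Y(0),Y(1),W)$ with marginals $G_x$ and $F_x$, $W\ge0$, $\E W=m$ and $\E W^2<\infty$. We claim that
\begin{equation}\label{eq:sep}
\mathcal L(\lambda,\mu)=\E\,h_\bX\{w(\bX)\}.
\end{equation}
Conditioning on $\bX$ gives ``$\le$''. For the reverse inequality, note that the admissible pairs of $x$ and a distribution form a Borel set, on which the objective is Borel. A Borel objective on a Borel set admits, for every $e>0$, a universally measurable $e$-optimal selection \citep[Proposition 7.50]{bertsekas1978}.

It remains to check that the selected $W$ is square-integrable overall. Put $v_x=2\,\E\{Y(0)^2+Y(1)^2\mid\bX=x\}$. The choice $W=w(x)$ shows that $h_x\{w(x)\}\ge-w(x)\sqrt{v_x}-\lambda w(x)^2-\mu v_x$, which is integrable. As $W\tau\le\lambda W^2/2+\tau^2/(2\lambda)$, the selected distribution at $x$ satisfies
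\[
\tfrac{\lambda}{2}\,\E(W^2\mid \bX=x)\le\frac{v_x}{2\lambda}-h_x\{w(x)\}+e ,
\]
and the right side is bounded above by an integrable function. The selection thus defines a configuration, which proves \eqref{eq:sep}.

The function $h_x$ is finite and concave on $[0,\infty)$, so it has a supergradient at $w(x)>0$. Therefore $h_x\{w(x)\}=\min_\eta[\eta w(x)+\sup_m\{h_x(m)-\eta m\}]$. Maximizing pointwise over $W\ge0$,
\begin{equation}\label{eq:hx}
h_x\{w(x)\}=\min_\eta\Big[\eta\,w(x)+\max_{\text{couplings of }F_x,G_x}\E\Big\{\frac{(\tau-\eta)_+^2}{4\lambda}-\mu\tau^2\Big\}\Big].
\end{equation}

\paragraph{Step 4: Evaluation.} If $4\lambda\mu\ge1$, the reward in \eqref{eq:hx} is concave in $\tau$, and the comonotone coupling is optimal. The objective in \eqref{eq:dual} is then $\mu(\sigma^2-\smin)$ plus terms that do not involve $\mu$. Lowering $\mu$ to $1/(4\lambda)$ does not increase it, so we may assume $4\lambda\mu\le1$.

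Put $t=1/(2\mu)$ and $\theta=1-4\lambda\mu\in[0,1)$, so that $\lambda=(1-\theta)t/2$. By Lemma \ref{lem:level}, the maximum in \eqref{eq:hx} equals
\[
\frac1{2t}\Big\{V_x(\theta,\eta)-\int_0^1(F_x^{-1}-G_x^{-1})^2du\Big\}.
\]
Averaging over $\bX$ gives $\mathcal L(\lambda,\mu)=\Psi(t,\theta)-(\smin+\tS^2)/(2t)$. Then \eqref{eq:dual} becomes \eqref{eq:main}, which proves (a).

\paragraph{Step 5: Attaining every value.} Take any configuration. Keep the distribution of $(\bX,w^*)$, and, given $\bX$, rearrange $Y(1)$ to be increasing and $Y(0)$ to be decreasing in a common uniform variable in which $w^*$ is increasing. By the rearrangement inequality, $\E(w^*\tau)$ does not decrease. The new configuration has the same $\E(w^{*2})$ and has $\var(\tau)=\smax$.

Now let $\sigma^2\le\smax$. Mixing a maximizer with its rearrangement gives a configuration with $\var(\tau)=\sigma^2$, $\E(w^{*2})\le M$ and $\E(w^*\tau)=\tau^+$. The same holds for $\tau^-$, and mixing these two gives every intermediate value. For a value in $(\tau^-,\tau^+)$, first replace $w^*$ in both by $(1-e)w^*+ew$, with $e>0$ small. This makes the weights positive, does not increase $\E(w^{*2})$, and moves each endpoint by an arbitrarily small amount.

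Finally, multiply $w^*$ by an independent positive variable with mean $1$ and second moment $M/\E(w^{*2})$. This makes the second moment of the weights exactly $M$ and leaves $\E(w^*\mid\bX)$, $\E(w^*\tau)$ and $\var(\tau)$ unchanged. This proves (b). The last assertion of the theorem follows from (a), (b) and \eqref{eq:huang}. \qed

\subsection{Proof of Theorem \ref{thm:worst} (Least Favorable Confounder)}

The concave function $\Theta=\tau^+$ has a supergradient $(\lambda,\mu)\ge0$ at the interior point $(M,\sigma^2)$, and this pair attains \eqref{eq:dual}. Neither coordinate is zero, because both restrictions bind. By Step 4 of Appendix \ref{app:main}, \eqref{eq:main} is attained at some $(t,\theta)$. Let $\lambda=(1-\theta)t/2$ and $\mu=1/(2t)$. For a model as in the statement,
\[
\tau^+=\E(w^*\tau)\le\lambda M+\mu(\sigma^2+\tS^2)+\E(w^*\tau-\lambda w^{*2}-\mu\tau^2)\le\tau^+ .
\]
By \eqref{eq:sep} and \eqref{eq:hx}, for almost every $x$ its conditional distribution maximizes $\E\{(\tau-\eta_x)w^*-\lambda w^{*2}-\mu\tau^2\}$ over all couplings and all $w^*\ge0$. The pointwise maximizer in $w^*$ is unique, which gives (a).

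The coupling $(A,B)=(Y(1),Y(0)+\eta_x)$ is then optimal in Appendix \ref{app:level}, and $D=tw^*$. So equality holds throughout \eqref{eq:chain}. Equality in \eqref{eq:rearr} gives (b), and equality on the right of \eqref{eq:chain} shows that $O_\ell$ attains $\Lambda_x(\ell)$ for almost every $\ell$.

If $\theta>0$, equality also holds in \eqref{eq:quad} for almost all $y<z$, and then for all $y<z$ by monotone approximation. The right side of \eqref{eq:quad} is the $\nu$-measure of the quadrant $(-\infty,y)\times(z,\infty)$. These quadrants are closed under intersection, generate the Borel sets of the open half-plane above the diagonal, and cover it with countably many sets of finite measure. This proves (c).

For (d), continuity of $G_x$ implies that $p_\ell<p_{\ell'}$ wherever $p_{\ell'}$ is finite, for $\ell<\ell'$. Let $O$ and $O'$ be maximizers at levels $\ell$ and $\ell'$. By \eqref{eq:Q}, $Q(O\cup O')+Q(O\cap O')\ge Q(O)+Q(O')$. Compare $O$ with $O\cup O'$ at level $\ell$, compare $O'$ with $O\cap O'$ at level $\ell'$, and add. This gives $\int_{O'\setminus O}(p_{\ell'}-p_\ell)\le0$, so $|O'\setminus O|=0$.

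Applying this to the sets in (c) at nearby levels, any maximizer at level $\ell$ lies between $\{N>\ell\}$ and $\{N\ge\ell\}$ up to null sets. These two sets have equal measure for all but countably many $\ell$, which gives the uniqueness of the maximizer. Consequently, any two extremal models have the same $N$ almost everywhere, and hence everywhere by right-continuity. By (a) and (c), they agree on the event $w^*>0$. On the event $w^*=0$, the remaining marginal distributions are determined by subtraction, and the outcomes are comonotone by (b). \qed

\subsection{Proofs of the Corollaries}

\paragraph{Corollary \ref{cor:cs}.} Since $\E(\varepsilon\mid\bX)=0$, the bias equals $\E[\varepsilon\{\tau-\tau(\bX)\}]$. By the equality case of Cauchy--Schwarz, $\rho_{\varepsilon,\tau}=-\sqrt{s/\sigma^2_\tau}$ if and only if $\tau-\tau(\bX)=k(w^*-w)$. Put $C=Y(0)+\tau(\bX)-kw$. This equation says that $w^*=\{Y(1)-C\}/k$. A model of the required kind therefore exists if and only if some coupling has
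\[
C\le Y(1)\qquad\text{and}\qquad\E\{Y(1)-C\}^2=s+k^2M_0 .
\]
The function $N_x$ is the difference between the conditional distribution functions of $C$ and $Y(1)$. If $C\le Y(1)$, then $N_x\ge0$ and
\[
P\{C\le y,\ Y(1)>z\mid\bX=x\}\le\inf_{[y,z]}N_x\qquad\text{for }y<z .
\]
Integrating over $y<z$ gives necessity.

Conversely, when $N_x\ge0$, \citet[Corollary 2.4]{nutz2022} provide a coupling with $C\le Y(1)$ for which the last display is an equality for all $y<z$. This formula also shows that the coupling is measurable in $x$. The comonotone coupling has $C\le Y(1)$ as well, and its second moment is $\smin-\var\{\tau(\bX)\}+k^2M_0\le s+k^2M_0$. A mixture of the two has the required second moment. \qed

\paragraph{Corollary \ref{cor:extreme}.} Truncate each $Y(j)$ at $\pm K$. The difference of the truncated outcomes is at most $2K$ in absolute value and $\E|\varepsilon|\le2$, so it contributes at most $4K$ to $|\E(\varepsilon\tau)|$. Apply Cauchy--Schwarz to the two remainders and divide by $\sigma_\tau\sqrt{M-M_0}$. For the last claim, let $M\to\infty$ and then $K\to\infty$. \qed

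\paragraph{Corollary \ref{cor:aug}.} We have $\E\{\hat\tau(\bX)\mid S=0\}=\E\{w\hat\tau(\bX)\}$, so the augmented estimator has expectation $\tau_W$. By the law of total variance, $\sigma^2_\xi=\sigma^2_\tau-\var\{\tau(\bX)\}+\var\{\tau(\bX)-\hat\tau(\bX)\}$. Now apply Theorem \ref{thm:main}. \qed

\section{Additional Derivations}\label{app:deriv}

\subsection{Example \ref{ex:gain}}

Here $\tau(\bX)=0$, $\smin=1$ and $\smax=K^2+1$. Both earlier ranges allow $|\rho_{\varepsilon,\tau}|=1$, and so a bias of size $\sqrt{(M-M_0)\sigma^2_\tau}>K$. Under the countermonotone coupling, $\tau=K+1$ with probability $1/4$. The weights $w^*=4w\,\mathbf 1\{\tau=K+1\}$ then give $\E(w^{*2})=4M_0\le M$ and $\tP=K+1$.

In any coupling, either $|\tau|=1$ or $|\tau|\ge2$. Hence $\E(\tau^2;|\tau|>1)\le\frac43(\sigma^2_\tau-1)=1/M$. By Cauchy--Schwarz, $|\E(w^*\tau)|\le1+\sqrt{M\cdot(1/M)}=2$.

\subsection{When One Interval Suffices}

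The sublevel sets of $p_\ell$ are bounded. If they are intervals, then among sets of a given measure some interval minimizes $\int_Op_\ell$. It also maximizes $Q$, since $Q(O)\le|O|^2$.

For normal outcomes, it is enough to show that $g(y)=\Phi^{-1}\{\Phi(y)+\ell\}$ is convex where finite, with $\Phi$ and $\phi$ the standard normal distribution function and density. We have $g'=\phi(y)/\phi(g)$, so $(\log g')'=\phi(y)\{g/\phi(g)-y/\phi(y)\}$. This is positive because $g>y$ and $y/\phi(y)$ is increasing.

\subsection{The Running Example}

By shifting $Y(1)$ we may take $\tS=0$, and then $\tau^-=-\tau^+$ by symmetry. Let $Y(0)=Z$ be uniform on $(0,1)$. Set $Y(1)=1-Z$ if $Z<\alpha$ and $Y(1)=Z-\alpha$ otherwise. Then $\tau$ is uniform on $[1-2\alpha,1]$ with probability $\alpha$, and equals $-\alpha$ otherwise. Its variance is $\alpha-\alpha^2+\alpha^3/3=\int_0^\alpha(1-\ell)^2d\ell=\sigma^2_\tau$.

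\paragraph{First regime.} The weight $w^*=1+\tau\sqrt{M-1}/\sigma_\tau$ is nonnegative exactly when $M\le1+\sigma^2_\tau/\alpha^2=1/\alpha+\alpha/3$. It attains the Cauchy--Schwarz bound.

In the other two regimes take $w^*=k(\tau-\eta)_+$, with $k$ chosen so that $\E w^*=1$. Then $M=k^2\E(\tau-\eta)_+^2$ and $\E(w^*\tau)=\eta+M/k$.

\paragraph{Second regime.} For $-\alpha\le\eta<1-2\alpha$, direct calculation gives $k\alpha(1-\alpha-\eta)=1$, $M=1/\alpha+k^2\alpha^3/3$ and $\E(w^*\tau)=1-\alpha+k\alpha^3/3$. This is the second line of \eqref{eq:unif}. To prove optimality, put
\[
r=\frac{1-2\alpha-\eta}{1-\alpha}\in(0,1],\qquad\theta=1-r^2,\qquad t=\frac1{kr^2}.
\]
Here $p_\ell(y)=\ell+\eta+(-y)_+$ for $y<1-\ell$, and $p_\ell=\infty$ otherwise. So it suffices to consider a single interval ending at $1-\ell$. If its length is $d$, its value is $\theta d^2-2(\ell+\eta)d-(d-1+\ell)_+^2$. This is continuously differentiable in $d$, convex up to $1-\ell$, and concave afterwards. Maximizing gives
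\[
\Lambda(\ell)=\big\{(1-2\ell-\eta)_+^2/r^2-(1-\ell)^2\big\}_+ ,
\]
which is positive exactly for $\ell<\alpha$. Thus $V(\theta,\eta)=\E(\tau-\eta)_+^2/r^2-\sigma^2_\tau$. Substituting $(t,\theta,\eta)$ in \eqref{eq:main} gives $\tau^+\le\eta+M/k$, as required.

\paragraph{Third regime.} For $1-2\alpha\le\eta<1$, direct calculation gives $M=8/\{3(1-\eta)\}$ and $\E(w^*\tau)=(2+\eta)/3=1-8/(9M)$. The variable $(\tau-\eta)_+$ has the same distribution under our coupling as under the countermonotone one. By the rearrangement in Step 5 of Appendix \ref{app:main} and Cauchy--Schwarz, every model with $\E(w^{*2})\le M$ has $\tP\le\eta+\{M\,\E(\tau-\eta)_+^2\}^{1/2}=\eta+M/k$. This proves the third line of \eqref{eq:unif}.

\end{document}
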